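\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\title[Gram matrices with a variance profile: a short proof]
{A Short Proof of the Limit Theorem for Non-centered Gram Matrices
with a Variance Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{A-\arabic{assump}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cplus}{\mathbb{C}^+}
\newcommand{\Rplus}{\mathbb{R}^+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
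\newcommand{\smax}{\sigma_{\max}}
\newcommand{\ti}{\tilde}
\newcommand{\wto}{\xrightarrow{\;w\;}}

\begin{document}

\begin{abstract}
Let $\Sigma_n=Y_n+\Lambda_n$ be an $N\times n$ matrix, where $Y_n$ has
independent centered entries with a continuous variance profile and
$\Lambda_n$ is deterministic and vanishes off the diagonal. Hachem,
Loubaton and Najim proved that the spectral distribution of
$\Sigma_n\Sigma_n^*$ converges almost surely when $N/n\to c>0$, and
described the limit through the unique solution of a system of two
equations for measure-valued functions. We give a short proof of the
existence, the uniqueness and the convergence. Uniqueness comes from the
resolvent identity for $2\times2$ matrices. Existence and convergence both
come from one computation of the expected resolvent, in which a single
entry is set to zero. Two moments are enough, and nothing is truncated.

\medskip\noindent{\sc R\'esum\'e.}
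Nous donnons une preuve courte du th\'eor\`eme de Hachem, Loubaton et
Najim sur le spectre limite d'une matrice de Gram non centr\'ee \`a profil
de variance. L'unicit\'e se lit sur des matrices $2\times2$; l'existence et
la convergence d\'ecoulent d'un m\^eme calcul de la r\'esolvante moyenne.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y_n$ be the $N\times n$ random matrix with entries
\begin{equation}\label{model}
Y_{ij}^n=\frac{\sigma(i/N,j/n)}{\sqrt n}\,X_{ij}^n ,
\end{equation}
where the $X^n_{ij}$ are i.i.d., centered and of unit variance, and where
the variance profile $|\sigma|^2$ is continuous on $[0,1]^2$. Let
$\Lambda_n$ be a deterministic $N\times n$ matrix that vanishes off the
diagonal, and put $\Sigma_n=Y_n+\Lambda_n$. Hachem, Loubaton and Najim
\cite{HLN06} found the almost sure limit of the spectral distribution of
$\Sigma_n\Sigma_n^*$ as $N/n\to c>0$. Their motivation was the capacity of
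multi-antenna wireless channels, which is an integral against this
distribution. Our aim is to give a simpler proof of their theorem.

For $\Lambda_n=0$, the subject starts with Mar\v{c}enko and Pastur
\cite{MP67}. Variance profiles have since been handled by resolvents
(Girko \cite{Gir01}), by free probability (Shlyakhtenko \cite{Shl96}) and
by moments (see Zhu \cite{Zhu20}). For a general mean, Dozier and
Silverstein \cite{DS07} treat a constant profile, while
\cite[Chapter~7]{Gir01} and \cite{HLN07} allow any profile and approximate
the resolvent by means of a system of $N+n$ equations. Such systems are now
viewed as matrix Dyson equations, which Helton, Rashidi Far and Speicher
\cite{HRS07} solve with the Earle--Hamilton fixed point theorem. The works
in this line that are closest to ours are those of Cook et al.\
\cite{CHNR18}, where the mean is a multiple of the identity and the entries
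have $4+\epsilon$ moments, and of Alt et al.\ \cite{AEKN19}, where the mean
is bounded and block diagonal and all moments are finite. Both are aimed at
finer questions than the one considered here.

The proofs in \cite{HLN06,HLN07,CHNR18,AEKN19} have two separate parts: a
solution is constructed by a fixed point argument, and the resolvent is
then compared with it. In \cite{HLN06} the first part is an iteration on
pairs of complex measures. The second uses a truncation of $\Lambda_n$, two
nested Schur complements and a moment inequality for quadratic forms, and
produces five error terms for each of two resolvents. To deduce the theorem
from the later works, one must in addition pass to the limit in their
$n$-dependent equations.

We shorten the proof in three ways. First, rows and columns are placed in
a common space, on which the system of \cite{HLN06} becomes the single
equation \eqref{single}. Its nonlinearity is an entry of the inverse of a
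$2\times2$ matrix, and is therefore Lipschitz with a constant that does not
involve $\Lambda_n$. This gives uniqueness in one inequality and makes
truncation unnecessary. Second, we derive the equation only for the
\emph{expected} resolvent, by setting one entry to zero. No Schur
complement, quadratic form or comparison with Gaussian entries is needed.
Third, no fixed point is constructed: every admissible equation comes from
some matrix model, and the limit points of the expected resolvent solve it.
The only probabilistic inequality that we quote is the bounded differences
inequality.

The individual tools are known. The Hermitian dilation of $\Sigma_n$ is
classical, and its $2\times2$ block structure is used in
\cite{CHNR18,AEKN19}. Lemma~\ref{mean} is a lowest order form of the
entrywise expansion of Khorunzhy, Khoruzhenko and Pastur \cite{KKP96} (see
He, Knowles and Rosenthal \cite{HKR18} for a nonzero mean), with the
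remainder bounded as in Lindeberg's proof of the central limit theorem.
Lemma~\ref{concentration} is the rank argument of Guntuboyina and Leeb
\cite{GL09} and of Bordenave, Caputo and Chafa\"{\i} \cite{BCC11}.
Obtaining a solution as a limit of resolvents is familiar for scalar
equations, see for instance \cite{SB95}. Our contribution is the reduction
to \eqref{single} and the resulting short route to the whole theorem.

The results are stated in Section~\ref{results}. Uniqueness is proved in
Section~\ref{sec-unique}, existence and convergence in
Section~\ref{sec-conv}. Section~\ref{further} records two extensions.

\section{Convergence of the Stieltjes Transform}\label{results}

\subsection{Notation and assumptions}
Let $N=N(n)\le n$ satisfy $N/n\to c\in(0,1]$. This is the setting of
\cite{HLN06}; for $N\ge n$, see Section~\ref{transpose}. We write
$\Cplus=\{z:\im z>0\}$, $\Rplus=[0,\infty)$ and $\cX=[0,1]\times\Rplus$.
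The symbol $C_b$ stands for real bounded continuous functions, $\wto$ for
the convergence of complex measures against such functions, and
$\|\cdot\|$ for the Euclidean and spectral norms. The index $n$ is often
omitted, and we set $\Lambda_{jj}=0$ for $N<j\le n$.

\begin{assump}\label{A1}
For each $n$, the $X_{ij}^n$ are independent copies of a fixed real or
complex random variable $X$ with $\E X=0$ and $\E|X|^2=1$.
\end{assump}

\begin{assump}\label{A2}
The function $\sigma:[0,1]^2\to\C$ has a continuous modulus, whose maximum
is denoted by $\smax$.
\end{assump}

\begin{assump}\label{A3}
For some probability measure $H$ on $\cX$,
\[
\frac1N\sum_{i=1}^N\delta_{(i/N,\,|\Lambda_{ii}|^2)}\wto H .
\]
\end{assump}

\begin{rem}
These assumptions cover both the real and the complex case of
\cite{HLN06}, where it is also required that $\E|X|^{4+\epsilon}<\infty$
and that $H$ have compact support.
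\end{rem}

\subsection{Stieltjes transforms and Stieltjes kernels}
The Stieltjes transform of a probability measure $\nu$ on $\mathbb R$ is
the function $z\mapsto\int(x-z)^{-1}\nu(dx)$ on $\Cplus$. We use two
classical facts about it (see \cite[Appendix]{KN77} and \cite{GH03}), and
the bounded differences inequality \cite{McD89}.

\begin{prop}\label{stieltjes}
\begin{enumerate}
\item Let $f$ be analytic on $\Cplus$, with $\im f(z)\ge0$,
$\im(zf(z))\ge0$, and $-iyf(iy)\to1$ as $y\to+\infty$. Then $f$ is the
Stieltjes transform of a probability measure on $\Rplus$.
\item If the Stieltjes transforms of probability measures $\nu_n$ converge
pointwise on $\Cplus$ to that of a probability measure $\nu$, then
$\nu_n\wto\nu$.
\end{enumerate}
\end{prop}

\begin{prop}\label{mcdiarmid}
Let $Z$ be a real measurable function of $N$ independent random vectors
which changes by at most $\kappa$ when any one of them is changed. Then
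$\mathbb P(|Z-\E Z|\ge\theta)\le2\exp(-2\theta^2/(N\kappa^2))$ for all
$\theta>0$.
\end{prop}

Following \cite{HLN06}, a family $(\pi_z)_{z\in\Cplus}$ of complex measures
on $\cX$ is called a \emph{Stieltjes kernel} if, for every
$g\in C_b(\cX)$, the function $m(z)=\int g\,d\pi_z$ has the following
properties:
\begin{enumerate}
\item[(K1)] $m$ is analytic on $\Cplus$;
\item[(K2)] $|m(z)|\le\|g\|_\infty/\im z$;
\item[(K3)] if $g\ge0$, then $\im m(z)\ge0$ and $\im(z\,m(z))\ge0$.
\end{enumerate}
Let $Q(z)=(\Sigma\Sigma^*-z)^{-1}$ and $\ti Q(z)=(\Sigma^*\Sigma-z)^{-1}$.
By the spectral theorem, the empirical measures
\begin{equation}\label{kernels}
L^n_z=\frac1N\sum_{i=1}^N Q_{ii}(z)\,\delta_{(i/N,\,|\Lambda_{ii}|^2)},
\qquad
\ti L^n_z=\frac1n\sum_{j=1}^n\ti Q_{jj}(z)\,
\delta_{(j/n,\,|\Lambda_{jj}|^2)}
\end{equation}
are Stieltjes kernels, and so are their expectations.

\subsection{Convergence of the empirical kernels}
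To two Stieltjes kernels $\pi$ and $\ti\pi$ we attach the functions
\[
\alpha_z(u)=1+\int|\sigma(u,t)|^2\,\ti\pi_z(dt,d\lambda),\qquad
\beta_z(v)=1+c\int|\sigma(t,v)|^2\,\pi_z(dt,d\lambda).
\]
The next three statements are Theorems 2.3 and 2.4 and Corollary 2.5 of
\cite{HLN06}, under our weaker assumptions.

\begin{theo}\label{exist-unique}
Let \ref{A2} hold and let $H$ be any probability measure on $\cX$. There is
exactly one pair $(\pi,\ti\pi)$ of Stieltjes kernels such that, for all
$z\in\Cplus$ and $g\in C_b(\cX)$,
\begin{align}
\int g\,d\pi_z&=\int\frac{g(u,\lambda)}
{-z\alpha_z(u)+\lambda/\beta_z(cu)}\,H(du,d\lambda),\label{eq1}\\
\int g\,d\ti\pi_z&=c\int\frac{g(cu,\lambda)}
{-z\beta_z(cu)+\lambda/\alpha_z(u)}\,H(du,d\lambda)
+\int_c^1\frac{g(v,0)}{-z\beta_z(v)}\,dv.\label{eq2}
\end{align}
The total masses $f(z)=\pi_z(\cX)$ and $\ti f(z)=\ti\pi_z(\cX)$ are the
Stieltjes transforms of probability measures $\nu$ and $\ti\nu$ on
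$\Rplus$.
\end{theo}

\begin{rem}[on the supports]\label{supports}
Let $H_c$ be the image of $H$ under $(u,\lambda)\mapsto(cu,\lambda)$, and
define the probability measure
\[
\ti H=cH_c+1_{[c,1]}(v)\,dv\otimes\delta_0 .
\]
Any solution has $\pi_z\ll H$ and $\ti\pi_z\ll\ti H$. The conditions on the
supports imposed in \cite{HLN06} thus hold automatically.
\end{rem}

\begin{rem}[on the statement in \cite{HLN06}]
In the arXiv version of \cite{HLN06}, the last integral in \eqref{eq2}
carries a factor $1-c$, so the measure there must be read as the uniform
\emph{probability} on $[c,1]$. Indeed, if $\sigma=0$ and $\Lambda=0$, then
$\ti L^n_z$ has mass $-1/z$, whereas Lebesgue measure with that factor
would give $-(c+(1-c)^2)/z$. The condition $\lambda\ge0$, which is
automatic under \ref{A3}, is left implicit there. It is needed: $\sigma=0$
and $H=\delta_{(0,-1)}$ would give $f(z)=-1/(1+z)$, contrary to (K3).
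\end{rem}

\begin{theo}\label{convergence}
Under \ref{A1}, \ref{A2} and \ref{A3}, almost surely,
\[
L^n_z\wto\pi_z\quad\text{and}\quad\ti L^n_z\wto\ti\pi_z
\qquad\text{for all }z\in\Cplus .
\]
\end{theo}

\begin{coro}
Under the same assumptions, the empirical eigenvalue distributions of
$\Sigma_n\Sigma_n^*$ and $\Sigma_n^*\Sigma_n$ almost surely converge weakly
to $\nu$ and $\ti\nu$.
\end{coro}

\begin{proof}
Their Stieltjes transforms are $L^n_z(\cX)$ and $\ti L^n_z(\cX)$. Apply
Theorem~\ref{convergence} and Proposition~\ref{stieltjes}(2).
\end{proof}

\section{Proof of the Uniqueness in Theorem \ref{exist-unique}}
\label{sec-unique}

\subsection{Reduction to a single equation}
We place the rows in $[0,1]$ and the columns in $[2,3]$. Let
$\cP=[0,1]\cup[2,3]$ and $\cE=\cP\times\Rplus$. For $u,v\in[0,1]$, put
\[
s(u,2+v)=s(2+v,u)=|\sigma(u,v)|^2,\qquad s(u,v)=s(2+u,2+v)=0,
\]
\[
\tau(u)=2+cu,\qquad\tau(2+v)=\min(v/c,1).
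\]
The functions $s:\cP^2\to[0,\smax^2]$ and $\tau:\cP\to\cP$ are continuous.
The map $\tau$ matches a row with the column that meets it on the diagonal.

For measures $m,\ti m$ on $\cX$, let $m\oplus\ti m$ be the measure on $\cE$
obtained by adding to $m$ the translate of $\ti m$ by $(2,0)$. Set
\[
\mu=cH\oplus\ti H,\qquad\rho_z=c\pi_z\oplus\ti\pi_z,\qquad
F_z(\alpha,\beta,\lambda)=\frac1{-z\alpha+\lambda/\beta}.
\]
Then \eqref{eq1}--\eqref{eq2} is equivalent to
\begin{equation}\label{single}
\begin{gathered}
\rho_z(dp,d\lambda)=F_z\big(d_z(p),d_z(\tau p),\lambda\big)\,
\mu(dp,d\lambda),\\
\text{where}\quad d_z(p)=1+\int s(p,t)\,\rho_z(dt,d\lambda).
\end{gathered}
\end{equation}
Indeed $d_z(u)=\alpha_z(u)$, $d_z(2+v)=\beta_z(v)$ and $\tau(2+cu)=u$,
while $F_z(\alpha,\beta,0)$ does not depend on $\beta$.

\subsection{Proof of the uniqueness}
For $z\in\Cplus$, we always denote by $w$ the square root of $z$ in the
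open first quadrant, and we set
\[
\eta=\im w,\qquad\Delta_z=\{\alpha\in\C:\ \im(w\alpha)\ge\eta\}.
\]

\begin{lemma}\label{two-by-two}
\begin{enumerate}
\item If $\im m\ge0$ and $\im(zm)\ge0$, then $1+m\in\Delta_z$.
\item If $A$ is Hermitian and $D$ is diagonal with diagonal entries in
$\Delta_z$, then $A-wD$ is invertible and $\|(A-wD)^{-1}\|\le1/\eta$.
\item On $\Delta_z\times\Delta_z\times\Rplus$, the function $F_z$ is well
defined and continuous, $|F_z|\le\eta^{-2}$, and
\begin{equation}\label{lipschitz}
|F_z(\alpha,\beta,\lambda)-F_z(\alpha',\beta',\lambda)|
\le\eta^{-2}\max(|\alpha-\alpha'|,|\beta-\beta'|).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $w=(z+|z|)/(2\re w)$ gives $\im(wm)\ge0$, which is (1). For a
unit vector $x$ we have $\im(x^*(A-wD)x)\le-\eta$, hence
$\|(A-wD)x\|\ge\eta$, which is (2). For (3), take $\ell\in\C$ with
$|\ell|^2=\lambda$. The matrix below is invertible by (2), and
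$\beta\neq0$, so
\begin{equation}\label{block}
\left[\begin{pmatrix}-w\alpha&\ell\\ \bar\ell&-w\beta\end{pmatrix}^{-1}
\right]_{11}=\frac{-w\beta}{z\alpha\beta-\lambda}
=wF_z(\alpha,\beta,\lambda).
\end{equation}
Both bounds now follow from (2), from $|w|\ge\eta$ and from the identity
\[
(A-wD)^{-1}-(A-wD')^{-1}=w\,(A-wD)^{-1}(D-D')(A-wD')^{-1}.\qedhere
\]
\end{proof}

Take two solutions, and write $(\rho,d)$ and $(\rho',d')$ for the
corresponding objects in \eqref{single}. The functions $d_z$ and $d_z'$ are
bounded by (K2). They take their values in $\Delta_z$ by (K3) and
Lemma~\ref{two-by-two}(1). Since $\mu(\cE)\le2$, \eqref{single} and
\eqref{lipschitz} give
\[
\|d_z-d'_z\|_\infty\le2\smax^2\,\eta^{-2}\,\|d_z-d'_z\|_\infty .
\]
Thus $d_z=d_z'$, and so $\rho_z=\rho_z'$, on the nonempty open set of those
$z\in\Cplus$ for which $\eta^2>2\smax^2$. By (K1), the two solutions agree
on all of $\Cplus$.\qed

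\section{Proof of the Existence and of Theorem \ref{convergence}}
\label{sec-conv}

There are three steps.
\begin{enumerate}
\item The expected resolvent approximately satisfies a discrete form of
\eqref{single} (Section~\ref{step1}).
\item Its limit points satisfy \eqref{single}. This gives existence and
convergence of the expected kernels (Section~\ref{step2}).
\item The kernels are almost surely close to their expectations
(Section~\ref{step3}).
\end{enumerate}

Assumption \ref{A3} forces the first marginal of $H$ to be uniform. To
reach every $H$, we allow arbitrary points $u_1,\dots,u_N\in[0,1]$, which
may depend on $n$. We put $v_j=Nu_j/n$ for $j\le N$ and $v_j=j/n$ for
$j>N$, and we replace $i/N$ and $j/n$ by $u_i$ and $v_j$ in \eqref{model},
\ref{A3} and \eqref{kernels}. Theorem~\ref{convergence} is the case
$u_i=i/N$. Every pair $(c,H)$ now comes from a model: take
$N=\lceil cn\rceil$, let $X$ be a random sign, and let
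$(u_i,|\Lambda_{ii}|^2)_{i\ge1}$ be a fixed sequence whose empirical
measures converge to $H$. Almost every i.i.d.\ sample from $H$ is such a
sequence.

Introduce the matrices of size $N+n$
\[
A=\begin{pmatrix}0&\Lambda\\ \Lambda^*&0\end{pmatrix},\qquad
W=\begin{pmatrix}0&Y\\ Y^*&0\end{pmatrix},\qquad
G=(A+W-w)^{-1}=\begin{pmatrix}wQ&\Sigma\ti Q\\ \Sigma^*Q&w\ti Q
\end{pmatrix}.
\]
The last equality is $(B-w)^{-1}=(B+w)(B^2-z)^{-1}$ for $B=A+W$. Note that
$\|G\|\le1/\eta$. Each index $a\le N+n$ receives a label
$x_a=(p_a,\lambda_a)\in\cE$, namely
\[
x_i=(u_i,|\Lambda_{ii}|^2)\quad(i\le N),\qquad
x_{N+j}=(2+v_j,|\Lambda_{jj}|^2)\quad(j\le n).
\]
It also receives a partner $a'$: the indices $i$ and $N+i$ are partners for
$i\le N$, and $a'=a$ for $a>2N$. By construction,
\begin{equation}\label{partner}
|p_{a'}-\tau p_a|\le\frac1c\Big|\frac Nn-c\Big|\quad(a\le2N),\qquad
\lambda_a=0\quad(a>2N).
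\end{equation}
Assumption \ref{A3} for the indices $a\le2N$, and a Riemann sum for the
others, give
\begin{equation}\label{labels}
\mu_n:=\frac1n\sum_a\delta_{x_a}\wto\mu .
\end{equation}
Finally, let $r_a(z)=G_{aa}/w$, which is a diagonal entry of $Q$ or
$\ti Q$, and put
\[
\rho^n_z=\frac1n\sum_a r_a(z)\,\delta_{x_a}
=\frac NnL^n_z\oplus\ti L^n_z,\qquad
d^n_z(p)=1+\E\int s(p,t)\,\rho^n_z(dt,d\lambda).
\]
By Lemma~\ref{two-by-two}(1), $d^n_z(p)\in\Delta_z$.

\subsection{Step 1: an equation for the expected resolvent}\label{step1}
In this step $z$ is fixed, and the constants in $O(\cdot)$ depend only on
$z$ and $\smax$.

\begin{lemma}\label{concentration}
Let $Z_n=\frac1n\sum_a\gamma_aG_{aa}$, where the $\gamma_a=\gamma_a^n$ are
deterministic and $|\gamma_a|\le1$. Then $\E|Z_n-\E Z_n|=O(n^{-1/2})$, and
$Z_n-\E Z_n\to0$ almost surely.
\end{lemma}

\begin{proof}
Changing one row of $Y$ changes $W$ by a matrix of rank at most $2$. By the
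resolvent identity, the change in $G$ also has rank at most $2$, and its
norm is at most $2/\eta$. Hence $Z_n$ changes by at most $4/(n\eta)$.
Proposition~\ref{mcdiarmid}, applied to the real and imaginary parts, gives
$\mathbb P(|Z_n-\E Z_n|\ge\theta)\le4\exp(-n\eta^2\theta^2/16)$. Integrate
in $\theta$ for the first claim, and use the Borel--Cantelli lemma for the
second.
\end{proof}

\begin{lemma}\label{mean}
As $n\to\infty$,
\[
\max_a\big|\E r_a(z)-F_z\big(d^n_z(p_a),d^n_z(p_{a'}),\lambda_a\big)\big|
\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $D=\diag(d^n_z(p_a))$ and $R=(A-wD)^{-1}$. The matrix $A-wD$ is block
diagonal, with blocks indexed by the sets $\{a,a'\}$. So each row of $R$
has at most two nonzero entries, both bounded by $1/\eta$, and
$R_{aa}=wF_z(d^n_z(p_a),d^n_z(p_{a'}),\lambda_a)$. The last formula is
\eqref{block} if $a\le 2N$, and is immediate otherwise. Since
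\[
R-\E G=R\;\E\big[(W+wD-w)G\big],
\]
it is enough to show that, uniformly in $a$ and $k$,
\begin{equation}\label{goal}
\E(WG)_{ak}=-w\big(d^n_z(p_a)-1\big)\,\E G_{ak}+o(1).
\end{equation}

We have $(WG)_{ak}=\sum_bW_{ab}G_{bk}$. Fix $b$ such that exactly one of
$a,b$ is at most $N$; for the other $b$, both $W_{ab}$ and $s(p_a,p_b)$
vanish. The variable $\xi=W_{ab}$ is centered, and
$\E|\xi|^2=s(p_a,p_b)/n$. Let $G^\circ$ be defined as $G$, with $W_{ab}$
and $W_{ba}$ replaced by $0$. It is independent of $\xi$, and the resolvent
identity gives
\[
G_{bk}=G^\circ_{bk}-\bar\xi\,G^\circ_{bb}G_{ak}-\xi\,G^\circ_{ba}G_{bk},
\qquad
\|G-G^\circ\|\le\min\Big(\frac2\eta,\frac{|\xi|}{\eta^2}\Big).
\]
As $\E[\xi G^\circ_{bk}]=0$, we obtain
\[
\E[\xi G_{bk}]=-\E\big[|\xi|^2G^\circ_{bb}G_{ak}\big]
-\E\big[\xi^2G^\circ_{ba}G_{bk}\big].
\]
In each term on the right, replace $G$ by $G^\circ$, factor the expectation
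by independence, and then replace every $G^\circ$ by $G$. The first
replacement costs $O(\E[|\xi|^2\min(1,|\xi|)])$ and the second costs
$O(\E|\xi|^2\;\E\min(1,|\xi|))$. Both are $O(\varepsilon_n/n)$, where
\begin{equation}\label{epsilon}
\varepsilon_n=\E\big[(1+|X|^2)\min(1,\smax|X|/\sqrt n)\big]
\end{equation}
tends to $0$ by dominated convergence. Thus
\begin{equation}\label{one-entry}
\E[W_{ab}G_{bk}]=-\frac{s(p_a,p_b)}n\,\E[G_{bb}G_{ak}]
-\E[W_{ab}^2]\,\E[G_{ba}G_{bk}]+O(\varepsilon_n/n).
\end{equation}
Now sum over $b$. The middle terms contribute $O(1/n)$ in total, because
$|\E W_{ab}^2|\le\smax^2/n$ and $\sum_b|G_{ba}G_{bk}|\le\|G\|^2$ by the
Cauchy--Schwarz inequality. Hence
\[
\E(WG)_{ak}=-\E[S_aG_{ak}]+O(\varepsilon_n+1/n),\qquad
S_a=\frac1n\sum_bs(p_a,p_b)\,G_{bb}.
\]
By Lemma~\ref{concentration}, replacing $S_a$ by
$\E S_a=w(d^n_z(p_a)-1)$ costs $O(n^{-1/2})$. This proves \eqref{goal}.
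\end{proof}

\subsection{Step 2: the expected kernels converge to a solution}
\label{step2}
Being entries of resolvents of Hermitian matrices, the $r_a$ satisfy
\begin{equation}\label{equicont}
|r_a(z)|\le\frac1{\im z},\qquad
|r_a(z)-r_a(z')|\le\frac{|z-z'|}{\im z\,\im z'} .
\end{equation}
As $s$ is uniformly continuous, the functions $(z,p)\mapsto d^n_z(p)$ are
therefore locally uniformly bounded and equicontinuous on
$\Cplus\times\cP$. By the Arzel\`a--Ascoli theorem, every subsequence has a
further subsequence along which they converge locally uniformly. The limit
$d_z(p)$ is continuous and lies in $\Delta_z$, so
\[
\varphi_z(p,\lambda)=F_z\big(d_z(p),d_z(\tau p),\lambda\big)
\]
is a bounded continuous function on $\cE$. Along this subsequence,
Lemma~\ref{mean}, \eqref{partner} and \eqref{lipschitz} give
$\max_a|\E r_a(z)-\varphi_z(x_a)|\to0$. Hence, by \eqref{labels},
\begin{equation}\label{mean-limit}
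\E\rho^n_z\wto\rho_z:=\varphi_z\,\mu\qquad\text{for all }z\in\Cplus .
\end{equation}
Testing \eqref{mean-limit} against $s(p,\cdot)$ gives
$d_z(p)=1+\int s(p,t)\,\rho_z(dt,d\lambda)$. Thus $\rho$ satisfies
\eqref{single}.

Write $\rho_z=c\pi_z\oplus\ti\pi_z$. Then $\pi_z$ and $\ti\pi_z$ are the
weak limits of $\E L^n_z$ and $\E\ti L^n_z$. Properties (K2) and (K3) pass
to the limit, and so does (K1), by Vitali's theorem. This proves existence.
By uniqueness, $\rho$ does not depend on the subsequence, so
\eqref{mean-limit} holds along the whole sequence.

Now take $z=iy$, so that $\eta^2=y/2$, and let $y\to+\infty$. Since
$|d_{iy}-1|\le2\smax^2/y$, we have $-iy\varphi_{iy}\to1$ pointwise, while
$|y\varphi_{iy}|\le2$ by Lemma~\ref{two-by-two}(3). As $H$ and $\ti H$ are
probability measures, dominated convergence gives $-iyf(iy)\to1$ and
$-iy\ti f(iy)\to1$. Proposition~\ref{stieltjes}(1) completes the proof of
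Theorem~\ref{exist-unique}.\qed

\subsection{Step 3: almost sure convergence}\label{step3}
For $g\in C_b(\cE)$ and $z\in\Cplus$, let
$T_n(g,z)=\int g\,d\rho^n_z-\E\int g\,d\rho^n_z$. By
Lemma~\ref{concentration}, $T_n(g,z)\to0$ almost surely. It remains to
choose the null set independently of $(g,z)$.

Fix a countable subset of $C_b(\cE)$ which is dense in $L^1(\mu)$, and a
countable dense subset of $\Cplus$. Almost surely, $T_n(g',z')\to0$ for all
$g'$ and $z'$ in these sets. On this event, \eqref{equicont} and
\eqref{labels} show that for every $(g,z)$,
\[
\limsup_n|T_n(g,z)|\le\frac{4\|g\|_\infty|z-z'|}{\im z\,\im z'}
+\frac2{\im z'}\int|g-g'|\,d\mu ,
\]
and the right-hand side can be made arbitrarily small. Together with
\eqref{mean-limit}, this shows that almost surely
$\frac NnL^n_z\oplus\ti L^n_z\wto c\pi_z\oplus\ti\pi_z$ for all
$z\in\Cplus$. Since $N/n\to c>0$, Theorem~\ref{convergence} follows.\qed

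\section{Further Remarks}\label{further}

\subsection{More rows than columns}\label{transpose}
The exact value of the variances is used only in \eqref{one-entry}, where a
uniform error $o(1/n)$ is harmless. So Theorem~\ref{convergence} still
holds if $Y_n$ is multiplied by a deterministic factor tending to $1$.
Suppose now that $N\ge n$, that $N/n\to c\in[1,\infty)$, and that
$\frac1n\sum_{i\le n}\delta_{(i/n,|\Lambda_{ii}|^2)}\wto H$. Up to the
factor $\sqrt{N/(cn)}$, the matrix $Y_n^*$ is of the form \eqref{model},
with $n$ and $N$ exchanged and with the function
$(u,v)\mapsto\sqrt c\;\overline{\sigma(v,u)}$ in place of $\sigma$. The
results therefore apply to $\Sigma_n^*$, with limiting ratio $1/c$.

\subsection{Entries with different laws}
The common law of the $X^n_{ij}$ appears only in \eqref{epsilon}. Suppose
that they are independent for each $n$, centered and of unit variance, and
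that the family $(|X_{ij}^n|^2)$ is uniformly integrable. Then the maximum
of \eqref{epsilon} over all entries still tends to $0$, and
Theorem~\ref{convergence} holds with the same proof.

\end{document}
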